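# NONLINEAR WALL-LAWS AT HIGH REYNOLDS NUMBER: PRANDTL LAYERS OVER A PERIODIC ROUGH WALL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary two-dimensional Navier–Stokes equations along a periodic rough no-slip wall, when the viscosity $\nu$ and the roughness size $\epsilon$ vanish together. We prove that an attached Prandtl layer under a potential flow survives the roughness as long as the roughness Reynolds number stays below an absolute constant. This allows $\epsilon$ of order $\nu^{3/4}$, and no regularity of the wall is needed. We construct exact solutions with a three-scale expansion of any order. At the size $\nu^{3/4}$ inertia acts between the asperities, and we justify a nonlinear wall-law whose slip length depends on the wall shear through a Navier–Stokes cell problem. This slip length is strictly smaller than its Stokes value for every non-flat wall. When the shear varies along such a wall, no Navier law with a constant slip length improves on the order of accuracy of the no-slip condition.

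**1. Introduction.** A wall-law replaces a rough no-slip wall by a flat one carrying an effective boundary condition, so that a flow can be computed without meshing the asperities. Such laws are mostly used at high Reynolds number. The roughness then lies at the bottom of a thin viscous layer and is exposed to a strong shear.

The rigorous theory has mainly dealt with a fixed viscosity. It covers periodic walls [15], quasi-periodic walls [10] and random walls [2, 7, 12], and provides boundary layers of any order [13]. In that regime the flow between the asperities is a Stokes flow, and the leading law is Navier's linear one. Bresch and Milisic [4] analysed high order laws on a Poisson model, in preparation for laws that would capture inertia.

At small viscosity, laws involving inertia have been derived formally or computed numerically [1, 3, 16, 17, 20]. The relevant parameter is the Reynolds number built on the roughness size and the wall shear [18]. In a laminar boundary layer it is of order one when $\epsilon\sim\nu^{3/4}$, a classical scale for wall-mounted obstacles [19]. On the mathematical side, steady Prandtl expansions have been justified over flat walls [5, 9, 11, 14]. The inviscid limit over a rough wall is treated in [8] under a slip condition, and a nonlinear boundary condition for rough Ekman layers is obtained in [6]. We know of no justification of a Prandtl expansion, or of a wall-law inside it, over a rough no-slip wall.

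This paper provides both. Let $\tau(x)/\sqrt\nu$ be the wall shear rate of an attached Prandtl layer, and set
$$S(x)=\epsilon^2\nu^{-3/2}\tau(x),\qquad \eta=\epsilon/\sqrt\nu .$$
The main result, Theorem 6.1, holds when $S\le S_*$, where the constant $S_*$ is the same for all walls and all layers. It gives an exact solution $u^\epsilon$ over the rough wall which follows the Prandtl layer. The roughness changes the velocity in the layer by $O(\eta)$, and this change is reproduced by the law
$$u_2=0,\qquad u_1=\epsilon\,\beta\Big(\frac{\epsilon^2\,\partial_yu_1}{\nu}\Big)\,\partial_yu_1\qquad\text{on } y=0. \tag{1.1}$$
The function $\beta$ depends only on the shape of the wall. More precisely, the Navier–Stokes equations with (1.1) have a solution at distance $O(\eta^2+\eta e^{-y/(16\epsilon)})$ from $u^\epsilon$. Theorem 6.2 shows that the nonlinearity cannot be dropped.

The proof has two parts. We first match an outer flow, a Prandtl layer and a nonlinear roughness sublayer to any order. We then invert the linearized equations in the rough domain. For this we test with the stream function divided by a horizontal velocity and multiplied by a decreasing function of $x$. This multiplier is due to Gao and Zhang [5], who built on Guo and Iyer [11]. It contains no derivative of the unknown, and so it respects the no-slip condition on any wall. The difficulty is the divisor, because the true velocity oscillates and may change sign between the asperities. We use the averaged velocity, including its nonlinear slip, and raise it slowly across the sublayer.

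The result has limits. The flow is steady and planar, and the outer flow is potential. The solutions live in a strip along the wall whose height is small but independent of $\nu$ and $\epsilon$. As in [5], the data on the artificial sides of the strip are those of the expansion. We make no claim for $S>S_*$.

Section 2 describes the problem. Sections 3 and 4 construct the approximations and the wall-laws, Section 5 proves their stability, and Section 6 gives the error estimates. The cell problems and the linearized Prandtl equation are solved in the appendices.

**2. The problem: a rough wall inside a Prandtl layer.**

HYPOTHESES 2.1. *The microscopic fluid domain $\mathcal O\subset\mathbb R^2$ is open, connected and $2\pi$-periodic in $z_1$. Its complement is connected, and*
$$\{z_2>-1/2\}\subset\mathcal O\subset\{z_2>-1\}.$$

Overhangs, cusps and fractal walls are allowed. We call the wall *flat* if $\mathcal O$ is a half-plane. The rough domain, the smooth domain and the fictitious wall are
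$$\Omega^\epsilon=\epsilon\mathcal O\cap\{0<x<L,\ y<H\},\qquad \Omega^0=(0,L)\times(0,H),\qquad \Gamma^0=(0,L)\times\{0\}.$$
We consider
$$u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0. \tag{2.1}$$
With $u=\nabla^\perp\Psi=(\Psi_y,-\Psi_x)$, this reads
$$\mathcal N(\Psi):=J(\Psi,\Psi)-\nu\Delta^2\Psi=0,$$
where
$$J(f,g)=\partial_{xy}(f_yg_y-f_xg_x)+\tfrac12(\partial_x^2-\partial_y^2)(f_xg_y+f_yg_x).$$
For smooth functions, $J(\Psi,\Psi)=\nabla^\perp\Psi\cdot\nabla\Delta\Psi$. The no-slip condition means that $\vartheta\Psi\in H^2_0(\Omega^\epsilon)$ for all $\vartheta\in C_c^\infty((0,L)\times(-\infty,H))$. Since the complement of $\Omega^\epsilon$ is connected, every solenoidal test field is $\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(\Omega^\epsilon)$. Hence $\mathcal N(\Psi)=0$ does give a weak solution of (2.1).

A smooth function of $(x,Y)$, $Y\ge0$, is called *rapidly decaying* if it and all its derivatives are $O(Y^{-k})$ for every $k$.

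HYPOTHESES 2.2. *The outer stream function $E_0$ is harmonic near $[0,L]\times\{0\}$, with $E_0(x,0)=0$ and $U_e(x):=\partial_yE_0(x,0)>0$. For $x$ near $[0,L]$ and $Y\ge0$, the smooth function $F_0$ defines a solution $(u_p,v_p)=(\partial_YF_0,-\partial_xF_0)$ of*
$$u_p\partial_xu_p+v_p\partial_Yu_p-\partial_Y^2u_p=U_eU_e',\qquad F_0=u_p=0\ \text{ at }Y=0. \tag{2.2}$$
*The function $u_p-U_e$ is rapidly decaying. The layer is attached: $u_p>0$ for $Y>0$, and $\tau(x):=\partial_Yu_p(x,0)>0$.*

The Blasius layer and the attached Falkner–Skan layers, away from the leading edge, are examples. We use the scales
$$\mu=\nu^{1/4},\quad \delta=\mu^2,\quad \kappa=\epsilon/\mu^3,\quad \eta=\epsilon/\delta=\kappa\mu,\quad \lambda(x)=\tau(x)/\delta,$$
so that $S(x)=\epsilon^2\lambda/\nu=\kappa^2\tau$. We fix an arbitrary $m\ge1$ and assume
$$\nu^m\le\epsilon,\qquad \max_{[0,L]}S(x)\le S_*. \tag{2.3}$$
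In particular $\kappa$ is bounded.

Constants $C$ never depend on $\nu$ or $\epsilon$, and *absolute* constants depend on nothing. The symbol $o(1)$ refers to $\nu\to0$, uniformly under (2.3). All profiles are defined for $x$ in a neighbourhood of $[0,L]$, which shrinks finitely many times. They depend on $\kappa$, and their bounds are understood to be uniform in $\kappa$ and to include all $x$-derivatives.

We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and we put $\zeta=1-\chi$. Finally, $|f|_y$ denotes $\|f(\cdot,y)\|_{L^2(0,L)}$.

**3. The full boundary layer correctors.**

**3.1. The nonlinear cell problem.** Functions of $z$ are periodic in $z_1$, and integrals are taken over one period. For $a\in[\frac1{16},\frac18]$, let $H_a^s$ be the space of $f$ with $e^{az_2}f\in H^s$. Let $H_a^{-2}(\mathcal O)$ consist of the restrictions to $\mathcal O$ of elements of $H^{-2}_a$. Let $X_a$ be the space of functions
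$$\theta=\zeta(z_2)(A+Bz_2)+c,$$
where $A,B$ are constants and $c$ is in the closure of $C_c^\infty(\mathcal O)$ in $H^2_a$. Its norm is $|A|+|B|+\|c\|_{H^2_a}$.

The cell problem describes a unit shear flow over the wall at Reynolds number $S$:
$$\Delta^2\Theta=S\,J(\Theta,\Theta)\ \text{ in }\mathcal O,\qquad \Theta-\zeta z_2^2/2\in X_{1/8}. \tag{3.1}$$

THEOREM 3.1. *There is an absolute $S_0>0$ such that the following holds for $0\le S\le S_0$, with constants independent of $\mathcal O$.*

*(i) Problem (3.1) has a solution $\Theta^S$ with $\Theta^S-\zeta z_2^2/2$ bounded in $X_{1/8}$. We write*
$$\Theta^S=z_2^2/2+\beta(S)z_2+A(S)+\Xi^S,\qquad \Xi^S\in H^2_{1/8}(\{z_2>-1\}).$$

*(ii) Let $\mathcal L_S=\Delta^2-2SJ(\Theta^S,\cdot)$. For $f\in H^{-2}_a(\mathcal O)$, the equation $\mathcal L_S\theta=f$ has a unique solution in $X_a$. The solution operator and $\Theta^S-\zeta z_2^2/2$ are analytic in $S>0$. They are bounded, together with all their derivatives $(S\partial_S)^k$.*

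*(iii) One has $\frac12\le\beta(0)\le1$ and $|(S\partial_S)^k(\beta(S)-\beta(0))|\le C_kS$ for $k\ge0$. Moreover,*
$$\beta(0)-\beta(S)=\frac1{2\pi}\int|\nabla^2(\Theta^S-\Theta^0)|^2, \tag{3.2}$$
*and this is positive for $S>0$ unless the wall is flat.*

The proof is in Appendix A. Identity (3.2) is a form of Helmholtz's minimum dissipation principle. The resulting decrease of the slip length was observed numerically in [17].

We take $S_*\le S_0/4$. Since $\partial_xS=(\tau'/\tau)S$, part (ii) gives bounds on $x$-derivatives that are uniform in $\kappa$.

**3.2. The correctors of the Prandtl layer.** The linearized Prandtl operator is
$$\mathcal PQ=u_pQ_{xY}+(\partial_xu_p)Q_Y+v_pQ_{YY}-(\partial_Yu_p)Q_x-Q_{YYY}.$$

PROPOSITION 1. *Let $f$ be rapidly decaying and let $a_0(x),a_1(x)$ be smooth. On a smaller neighbourhood of $[0,L]$, the problem*
$$\mathcal PQ=f,\qquad Q(x,0)=a_0,\qquad Q_Y(x,0)=a_1$$
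*has a solution $Q=Q_\infty(x)+P(x,Y)$, with $Q_\infty$ smooth and $P$ rapidly decaying. It can be chosen to depend linearly and continuously on the data.*

The proof is in Appendix B.

**3.3. Approximation at any order.** We look for an expansion
$$\Psi\sim\sum_j\mu^jE_j(x,y)+\mu^2\sum_j\mu^jP_j\Big(x,\frac y\delta\Big)+\epsilon\eta\sum_j\mu^j\,\Xi_j\Big(x,\frac x\epsilon,\frac y\epsilon\Big). \tag{3.3}$$
The $P_j$ decay rapidly and the $\Xi_j$ decay exponentially. We take $E_1=0$. For $j\ge2$, $E_j$ is the harmonic extension to $y>0$ of its trace, cut off away from $[0,L]$. The profile $P_0$ and the trace of $E_2$ are defined by $F_0=U_eY+E_2(x,0)+P_0$.

*The Prandtl scale.* Put $Y=y/\delta$ and expand the $E_i$ at $y=0$. The first two sums in (3.3) become $\mu^2F$, where $F=\sum\mu^jF_j$ and
$$F_j=\Pi_j+P_j,\qquad \Pi_j=\sum_{i+2k=j+2}\partial_y^kE_i(x,0)\frac{Y^k}{k!}.$$
With $\Delta_\mu=\partial_Y^2+\mu^4\partial_x^2$, one has
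$$\mu^2\mathcal N(\mu^2F)=(F_Y\partial_x-F_x\partial_Y)\Delta_\mu F-\Delta_\mu^2F.$$
At order zero this vanishes by (2.2). At order $j\ge1$ it vanishes if
$$\partial_Y\mathcal PF_j=\mathcal H_j(F_0,\dots,F_{j-1}), \tag{3.4}$$
where $\mathcal H_j$ is a differential polynomial and $\mathcal H_1=0$.

*The roughness scale.* We impose
$$F_j(x,0)=\kappa^2A_{j-2}(x),\qquad \partial_YF_j(x,0)=\kappa B_{j-1}(x), \tag{3.5}$$
where $A_i,B_i$ are to be found and vanish for $i<0$. Setting $Y=\eta z_2$ and expanding gives $\mu^2F=\epsilon\eta\sum\mu^jT_j$, with
$$T_j=A_j+B_jz_2+T_j^*,\qquad T_j^*=\sum_{k=2}^{j+2}\kappa^{k-2}\,\partial_Y^kF_{j+2-k}(x,0)\frac{z_2^k}{k!}.$$
Let $\Theta_j=T_j+\Xi_j$. Since $\epsilon\eta/\nu=\kappa^2$, the series $\Theta=\sum\mu^j\Theta_j$ must solve
$$\Delta^2\Theta=\kappa^2J(\Theta,\Theta),\qquad\text{with }\partial_{z_1}\text{ replaced by }\partial_{z_1}+\kappa\mu^3\partial_x. \tag{3.6}$$
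At order zero we take $\Theta_0=\tau(x)\Theta^{S(x)}$, so that
$$B_0=\tau\,\beta(\kappa^2\tau). \tag{3.7}$$
At order $j\ge1$, (3.6) reads
$$\mathcal L_{S(x)}\Theta_j=\mathcal G_j(\Theta_0,\dots,\Theta_{j-1}), \tag{3.8}$$
and each term of $\mathcal G_j$ carries a factor $\kappa$.

*The induction.* Suppose that $F_i,E_{i+2},\Theta_i,A_i,B_i$ are known for $i<j$. Then the part $\Pi_j^*$ of $\Pi_j$ of positive degree is known, and so are the data (3.5). We seek $F_j=\Pi_j^*+Q$, so that
$$\partial_Y\mathcal PQ=\mathcal H_j-\partial_Y\mathcal P\Pi_j^*.$$
The series $\Pi=\sum\mu^j\Pi_j$ satisfies $\Delta_\mu\Pi=0$. Its equation of order $j$ does not involve the constant term of $\Pi_j$. Therefore the right-hand side above vanishes when all the $P_i$ are set to zero, and so it is rapidly decaying. We integrate it from $Y=\infty$ and apply Proposition 1. This gives $P_j$ and $E_{j+2}(x,0)=Q_\infty$.

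Now $T_j^*$ is known. We seek $\Theta_j=\zeta T_j^*+\theta_j$, so that
$$\mathcal L_{S(x)}\theta_j=\mathcal G_j-\mathcal L_{S(x)}(\zeta T_j^*).$$
The series $\sum\mu^iT_i$ solves (3.6) up to order $j$, because these equations are Taylor coefficients at $Y=0$ of the equations already solved for $F$. They do not involve $A_j$ or $B_j$. Hence, for $z_2>1$, the right-hand side vanishes when all the $\Xi_i$ are set to zero. Using the divergence form of $J$ and the embedding $H^1\subset L^4$, we find that it lies in $H_a^{-2}(\mathcal O)$ for every $a<1/8$. Theorem 3.1(ii) gives $\theta_j$, and its affine part defines $A_j$ and $B_j$. The remainder $\Xi_j$ is bounded in $H^2_a(\{z_2>-1\})$ for every $a<1/8$. This closes the induction.

We extend the $E_j$ and $P_j$ smoothly below the fictitious wall by a fixed linear extension operator. For a large integer $N$, we set
$$\mathcal M=\sum_{j\le N+2}\mu^jE_j+\mu^2\sum_{j\le N}\mu^jP_j(x,y/\delta),\qquad r=\mathcal M-\epsilon\eta\sum_{j\le N-2}\mu^jT_j(x,y/\epsilon),$$
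$$\Psi_a=\mathcal M+\epsilon\eta\,\chi\big(y/\nu^{5/8}\big)\sum_{j\le N-2}\mu^j\,\Xi_j(x,x/\epsilon,y/\epsilon)-\chi(y/\epsilon)\,r .$$
We call $\mathcal M$ the macroscopic part of $\Psi_a$. By (3.5),
$$\mathcal M(x,0)=\epsilon\eta\sum_{j\le N-2}\mu^jA_j,\qquad \mathcal M_y(x,0)=\eta\sum_{j\le N-1}\mu^jB_j+O(\mu^{N+1}). \tag{3.9}$$

PROPOSITION 2. *There is $N_0$, depending only on $m$, such that the following holds for $N\ge N_0$ and small $\nu$. The function $\Psi_a$ satisfies the no-slip condition, and*
$$\|\mathcal N(\mathcal M)\|_{L^\infty((0,L)\times(-\epsilon,H))}\le C\mu^{N-1},\qquad \|\mathcal N(\Psi_a)\|_{H^{-2}(\Omega^\epsilon)}\le C\mu^{N-N_0}.$$
*For $0\le y\le H$,*
$$|\nabla(\Psi_a-\mathcal M)|_y\le C\eta\,e^{-y/(16\epsilon)}. \tag{3.10}$$

*Proof.* Let $f(x,z)$ be smooth in $x$ with values in $H_a^s$, $|s|\le2$. We define $f(x,x/\epsilon,y/\epsilon)$ by cutting off in $x$ and expanding in a Fourier series in $x$. This substitution obeys the chain rule and costs at most a fixed power of $\epsilon$ in $H^s$. It preserves both vanishing in the fluid and the no-slip condition. For $y\le0$ we have $\Psi_a=\epsilon\eta\sum_{j\le N-2}\mu^j\Theta_j$, which gives the first claim.

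For $y\ge0$, the terms of $\mathcal N(\mathcal M)$ containing no $P_j$ cancel, because the outer sum is harmonic. In the other terms we expand the $E_i$ by Taylor's formula and use (3.4). What remains is $O(\mu^{N-1})$ times a rapidly decaying function. For $-\epsilon\le y\le0$, the equations (3.4) hold to infinite order at $Y=0$, and $|Y|\le C\mu$. So the same bound holds there.

By Taylor's formula, $r$ and its derivatives in $(x,z_2)$ are $O(\mu^{N+3})$ times a polynomial in $|z_2|$. Let $\mathcal C$ be the second term of $\Psi_a$. Then
$$\mathcal N(\mathcal M+\mathcal C)=\mathcal N(\mathcal M)+\big[2J(\mathcal M,\mathcal C)+J(\mathcal C,\mathcal C)-\nu\Delta^2\mathcal C\big].$$
In the bracket, removing the cut-off makes an error smaller than any power of $\nu$, since $\nu^{5/8}/\epsilon\ge c\nu^{-1/8}$. We then replace $\mathcal M$ by $\mathcal M-r$. The polynomial growth of $r$ is absorbed by the decay of the $\Xi_j$.

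The bracket is now a fixed power of the scales times a polynomial in $\mu$, with coefficients bounded in $H^{-2}_{1/16}(\mathcal O)$. Its coefficients of order at most $N-2$ are the differences between the equations (3.6) for $\Theta$ and for $T$, so they vanish in $\mathcal O$. The last term of $\Psi_a$ is $O(\mu^{N+3}\epsilon^{-2})$ in $H^2$. All losses are thus fixed powers of $\epsilon\ge\mu^{4m}$, and the second bound follows.

Finally, $\int_0^L|f(x,x/\epsilon)|^2dx\le C\int_0^{2\pi}\sup_x|f(x,z_1)|^2dz_1$ for $f$ periodic in $z_1$. The Sobolev inequality in $x$ and the trace inequality in $z_2$ then give (3.10). □

**4. Averaged wall-laws.** By (3.10), only $\mathcal M$ is seen above the sublayer. Its traces (3.9) do not oscillate. Used as Dirichlet data on $\Gamma^0$, they form an *explicit* wall-law of order $N$, in the terminology of [4].

At leading order, $\mathcal M_y=\eta\tau\beta(\kappa^2\tau)$ and $\mathcal M_{yy}=\tau/\delta$ on $\Gamma^0$. Eliminating $\tau$ gives the *implicit* law (1.1).

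To formulate it weakly, let $k(S)=S\beta(S)$. By Theorem 3.1(iii), after reducing $S_0$,
$$\tfrac14\le\beta\le1,\qquad \tfrac14\le k'\le2,\qquad |k''|\le C\qquad\text{on }(0,S_0].$$
We extend $k$ to $\mathbb R$ as a $C^1$ function that is affine on each side of $[0,S_0]$, and we extend $\beta$ accordingly. Then (1.1) reads $u_2=0$, $\partial_yu_1=g(u_1)$, where
$$g(s)=\frac{\nu}{\epsilon^2}\,k^{-1}\Big(\frac{\epsilon s}\nu\Big),\qquad \frac1{2\epsilon}\le g'\le\frac4\epsilon,\qquad \nu|g''|\le C. \tag{4.1}$$

PROPOSITION 3. *There is a function $\mathcal M^{\rm wl}$ of the same form as $\mathcal M$, with the same $F_0$ and $F_1$, such that*
$$|\mathcal N(\mathcal M^{\rm wl})|\le C\mu^{N-1},\qquad |\nabla(\mathcal M^{\rm wl}-\mathcal M)|\le C\eta^2\qquad\text{in }\Omega^0 .$$
*On $\Gamma^0$ one has $\mathcal M^{\rm wl}=0$ and $|\mathcal M^{\rm wl}_{yy}-g(\mathcal M^{\rm wl}_y)|\le C\mu^{N+1}/\epsilon$.*

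*Proof.* Write $\tau_j=\partial_Y^2F_j(x,0)$, and define $\tau_j^{\rm wl}$ in the same way. We repeat the Prandtl step of the induction with the same solution operators. In (3.5) we take $A_j^{\rm wl}=0$, and we define $B_j^{\rm wl}$ by the formal identity
$$\sum_j\mu^jB_j^{\rm wl}=t\,\beta(\kappa^2t),\qquad t=\sum_j\mu^j\tau_j^{\rm wl}.$$
Thus $B_j^{\rm wl}$ depends only on $\tau_0^{\rm wl},\dots,\tau_j^{\rm wl}$. Theorem 3.1(iii) gives $B_j^{\rm wl}=\beta(0)\tau_j^{\rm wl}+O(\kappa^2)$. The residual bounds follow from Taylor's formula and (4.1). Since $B_0^{\rm wl}=B_0$, we have $F_1^{\rm wl}=F_1$.

In the rough expansion, for $j\ge1$, consider
$$\theta=\Theta_j-\tau_j\Theta^0-\zeta\,(T_j^*-\tau_jz_2^2/2)\in X_{1/16}.$$
By (3.8), every term of $\Delta^2\theta$ carries a factor $\kappa$, and the purely polynomial terms cancel for $z_2>1$. So $\Delta^2\theta=O(\kappa)$ in $H^{-2}_{1/16}(\mathcal O)$. Theorem 3.1(ii) with $S=0$ gives $B_j=\beta(0)\tau_j+O(\kappa)$.

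By induction, the data (3.5) of the two constructions differ by $O(\kappa^2)$, and so do the profiles $P_j$ and $E_{j+2}$. They coincide for $j\le1$. The two gradients therefore differ by $O(\kappa^2\mu^2)=O(\eta^2)$. □

**5. Existence and uniqueness near the approximations.** We treat three problems together. Each has an approximate solution $\Psi_*$ and a space $\mathcal W$ of corrections, with the $H^2$ norm.

* (R) The rough problem: $\Psi_*=\Psi_a$ and $\mathcal W=H^2_0(\Omega^\epsilon)$.
* (D) The explicit law: $\Psi_*=\mathcal M$ and $\mathcal W=H^2_0(\Omega^0)$.
* (W) The implicit law: $\Psi_*=\mathcal M^{\rm wl}$, and $\mathcal W$ is the closure of the smooth functions that vanish on $\Gamma^0$ and near the other three sides of $\Omega^0$.

We work on $(0,L)\times(y_0,H)$. In cases (R) and (D), $y_0=-\epsilon$ and the corrections are extended by zero. In case (W), $y_0=0$ and we write $\mathcal M$ for $\mathcal M^{\rm wl}$. Terms in braces below occur only in case (W).

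For a vector field $b$, set
$$I(b;\Phi,\varphi)=-\int b_1(2\Phi_y\varphi_{xy}-\Phi_x\varphi_{yy}+\Phi_x\varphi_{xx})-\int b_2(2\Phi_x\varphi_{xy}+\Phi_y\varphi_{yy}-\Phi_y\varphi_{xx}).$$
We seek $\Psi\in\Psi_*+\mathcal W$ such that
$$\nu\int\nabla^2\Psi:\nabla^2\varphi+\tfrac12I(\nabla^\perp\Psi;\Psi,\varphi)+\Big\{\nu\int_{\Gamma^0}g(\Psi_y)\varphi_y\Big\}=0\qquad\forall\varphi\in\mathcal W. \tag{5.1}$$
The linearization at $\Psi_*$ is
$$\mathcal B(\Phi,\varphi)=\nu\int\nabla^2\Phi:\nabla^2\varphi+I(\nabla^\perp\Psi_*;\Phi,\varphi)+\Big\{\nu\int_{\Gamma^0}g'(\partial_y\Psi_*)\Phi_y\varphi_y\Big\}.$$

PROPOSITION 4. *There are an absolute $S_*>0$, and $H>0$ depending only on the wall and the flow of Hypotheses 2.2, with the following property. For $N\ge N_0$ and small $\nu$, the form $\mathcal B$ defines an isomorphism $\mathcal W\to\mathcal W'$ whose inverse has norm at most $C\nu^{-1}\epsilon^{-3}$.*

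*Proof.* We use an absolute constant $K\ge4+6\|\chi'\|_\infty$ and a constant $\alpha\ge1$, both fixed at the end. We require $\alpha^2H\le1$. We also take $H$ so small that $E_0$ is defined, and $\partial_yE_0\ge\frac12\min U_e$, for $|y|\le H$. We may assume $N_0\ge8m$. Put $\hat y=y+2\epsilon$.

*Step 1: the divisor.* Define
$$U=\mathcal M_y+3\epsilon\lambda(x)\,\chi\Big(\frac y{K\epsilon}\Big),\qquad V=-\mathcal M_x,\qquad b=\nabla^\perp\Psi_*-(U,V).$$
By (3.7), (3.9) and Taylor's formula,
$$\mathcal M_y=\lambda\big(y+\epsilon\beta(S(x))\big)+o(\lambda\hat y),\qquad \mathcal M_{yy}=\lambda(1+o(1))\qquad\text{for }y\le\nu^{5/8}.$$
Since $0<\beta\le1$, this gives
$$\tfrac14\lambda\hat y\le U\le4\lambda\hat y,\qquad |\nabla U|\le2\lambda\qquad\text{for }y\le\nu^{5/8}. \tag{5.2}$$
On the whole rectangle, Hypotheses 2.2 and the rapid decay of the $P_j$ give, for $i+j\le3$,
$$\begin{gathered}
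C^{-1}\le\frac{U}{\min(1,\hat y/\delta)}\le C,\qquad |\partial_x^i\partial_y^jU|\le CU\hat y^{-j},\\
|V|+|V_x|\le C\hat y,\qquad |V_y|\le C,
\end{gathered} \tag{5.3}$$
and
$$\nu|U_{yy}|+\nu\hat y|U_{yyy}|\le C+c_0\frac{\nu\lambda}{K^2\epsilon}\mathbf 1_{y\le K\epsilon}, \tag{5.4}$$
with $c_0$ absolute. The higher order profiles come with a factor $\mu$. So, for small $\nu$, the constants $C$ in (5.3) and (5.4) are independent of $N$, $m$, $\alpha$ and $H$.

The field $b$ is supported in $y\le\nu^{5/8}$. Its principal part is $-3\epsilon\lambda\chi(y/(K\epsilon))e_1$, plus $\epsilon\lambda\nabla_z^\perp\Xi^{S(x)}$ in case (R). The other terms are smaller by a factor $o(1)$. By Theorem 3.1(i) and the trace inequality on vertical lines, for every $x$,
$$\|(\hat y/\epsilon)^2\,b(x,\cdot)\|_{L^2_y}\le c_K\lambda\,\epsilon^{3/2}. \tag{5.5}$$
Here and below, $c_K$ depends only on $K$.

*Step 2: the multiplier.* For $\Phi\in\mathcal W$, set
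$$G=\Phi/U,\qquad w=e^{-\alpha x},\qquad \varphi=wG.$$
Since $U$ is smooth and positive, $\Phi\mapsto\varphi$ is an isomorphism of $\mathcal W$. Define
$$d(x)^2=\int U|\nabla^2G|^2dy+\{\lambda\,G_y(x,0)^2\},$$
$$\mathcal D=\nu\int_0^Ld^2w\,dx,\qquad \mathcal E=\int U^2|\nabla G|^2w,\qquad Z=\int|\nabla G|^2w.$$
We need three inequalities. First, let $\gamma=|\nabla G|+|G|/\hat y$. Since $G=0$ at $y_0$, Hardy's inequality gives $\int\gamma^2w\le CZ$. Also $\alpha^2|G|\le2\gamma$, because $\alpha^2\hat y\le2$.

Second, for any $f$ and $h>0$, Hardy's inequality with a cut-off gives
$$\int_0^hf^2dt\le C\int_0^{2h}t^2f'^2dt+C\int_h^{2h}f^2dt. \tag{5.6}$$
Take $f=\nabla G$, $t=y-y_0$ and $h=s\delta$ with $0<s<1/2$. By (5.3), $t^2\le Cs\nu U$ for $t\le2h$, and $U\ge s/C$ for $t\ge h$. Hence, as in [5],
$$Z\le Cs\,\mathcal D+Cs^{-2}\mathcal E. \tag{5.7}$$

Third, integrate $\partial_y\nabla G$ from $y_0$ and use (5.2). With $\ell=1+2\sqrt{\log(\hat y/\epsilon)}$, we get
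$$|\nabla G|\le\lambda^{-1/2}\ell\,d,\qquad |G|\le\hat y\,\lambda^{-1/2}\ell\,d\qquad\text{for }y\le\nu^{5/8}. \tag{5.8}$$

*Step 3: the viscous terms.* Expanding the derivatives and using (5.3) gives
$$\nabla^2\Phi:\nabla^2\varphi=w\big(U|\nabla^2G|^2+U_y\,\partial_y|\nabla G|^2+U_{yy}GG_{yy}\big)+R,$$
where $|R|\le C_\alpha w\,(U|\nabla^2G|\gamma+\delta^{-1}\gamma^2)$. Thus $\nu\int|R|=o(1)(\mathcal D+Z)$.

We integrate the second and third terms by parts in $y$. Their interior contribution is at most
$$\nu\int w\big(2|U_{yy}||\nabla G|^2+|U_{yyy}||G||G_y|\big)\le CZ+c_1\frac{\log K}K\,\mathcal D,$$
by (5.4) and (5.8), with $c_1$ absolute.

A boundary term occurs only in case (W), where $G=G_x=0$ on $\Gamma^0$. Together with the friction term of $\mathcal B$, it equals
$$\nu\int_{\Gamma^0}w\,(Ug'-U_y)\,G_y^2.$$
On $\Gamma^0$ we have $U\ge3\epsilon\lambda$, $g'\ge1/(2\epsilon)$ and $U_y=\lambda(1+o(1))$. So $Ug'-U_y\ge\lambda/4$.

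In all cases, the terms of $\mathcal B$ other than $I$ are therefore bounded below by
$$\Big(\frac14-c_1\frac{\log K}K-o(1)\Big)\mathcal D-CZ. \tag{5.9}$$

*Step 4: convection by $(U,V)$.* In this step, $O(Z)$ is uniform in $\alpha$. Integrating by parts,
$$I((U,0);\Phi,\varphi)=\int(U\Phi_{xy}-U_y\Phi_x+2U_x\Phi_y)\varphi_y-\int U\Phi_x\varphi_{xx}.$$
The large term $UU_yG_x$ cancels in the combination
$$U\Phi_{xy}-U_y\Phi_x=U^2G_{xy}+UU_xG_y+(UU_{xy}-U_xU_y)G.$$
The first integral is therefore
$$\int U^2G_{xy}G_yw+O(Z)=\frac\alpha2\int U^2G_y^2w+O(Z).$$
In the second, the part $UU_xG\varphi_{xx}$ is $O(Z)$ after one integration by parts. The rest is
$$-\int U^2G_x(G_{xx}-2\alpha G_x+\alpha^2G)w=\frac{3\alpha}2\int U^2G_x^2w+O(Z).$$

In $I((0,V);\Phi,\varphi)$ we write $\nabla\Phi=U\nabla G+G\nabla U$. The terms containing $G\nabla U$ are $O(Z)$ after one integration by parts, because $|\nabla(VG\nabla U)|\le C\gamma$ and $|\nabla\varphi|\le Cw\gamma$. Among the other terms, those in which $w$ is differentiated are $O(Z)$, because $\alpha^2|V|\le C$. What is left is
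$$-\int UVw\,(2G_xG_{xy}+G_yG_{yy}-G_yG_{xx})=-\int UVw\,\Big(\partial_y\big(\tfrac32G_x^2+\tfrac12G_y^2\big)-\partial_x(G_xG_y)\Big).$$
This is $O(Z)$, because $|\nabla(UVw)|\le Cw$. No boundary term appears in case (W), since $V=G=\Phi_x=0$ on $\Gamma^0$. We conclude that
$$I((U,V);\Phi,\varphi)\ge\frac\alpha2\,\mathcal E-CZ. \tag{5.10}$$

*Step 5: convection by the sublayer.* On $y\le\nu^{5/8}$, (5.2) and (5.8) give, for small $\nu$,
$$|\nabla\Phi|\le6\lambda^{1/2}\hat y\,\ell\,d,\qquad \|\nabla^2\varphi(x,\cdot)\|_{L^2(y\le\nu^{5/8})}\le3w(\lambda\epsilon)^{-1/2}d.$$
In the second bound, the terms containing $\alpha$ are $o(1)$ times the right-hand side. Since $\hat y\,\ell\le3\epsilon(\hat y/\epsilon)^2$, the Cauchy–Schwarz inequality in $y$ and (5.5) yield
$$|I(b;\Phi,\varphi)|\le c_K\int_0^L\lambda\epsilon^2d^2w\,dx\le c_KS_*\,\mathcal D. \tag{5.11}$$
This is the step in which the roughness Reynolds number enters the estimate.

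*Step 6: choice of the constants.* Choose $K$ so that $c_1K^{-1}\log K\le1/16$, and then $S_*$ so that $c_KS_*\le1/16$. Both are absolute. Adding (5.9), (5.10) and (5.11) gives
$$\mathcal B(\Phi,\varphi)\ge\big(\tfrac18-o(1)\big)\mathcal D+\tfrac\alpha2\,\mathcal E-C_1Z,$$
with $C_1$ independent of $\alpha$ and $H$. We fix $s$ small in (5.7), then $\alpha$ large, then $H\le\alpha^{-2}$. For small $\nu$ we obtain $\mathcal B(\Phi,\varphi)\ge\mathcal D/16$.

Since $U\ge c\epsilon$, Poincaré's inequality gives $\mathcal D\ge c\nu\epsilon\|G\|_{H^2}^2$. Moreover $\|\Phi\|_{H^2}\le C\epsilon^{-2}\|G\|_{H^2}$ and $\|\varphi\|_{H^2}\le C\|G\|_{H^2}$. Hence
$$\mathcal B(\Phi,\varphi)\ge c\nu\epsilon^3\|\Phi\|_{H^2}\|\varphi\|_{H^2}.$$
The Lax–Milgram theorem, applied to $(G,G')\mapsto\mathcal B(UG,wG')$, completes the proof. □

PROPOSITION 5. *Given $M$, take $N$ large and then $\nu$ small. In each of the three cases, (5.1) has a solution $\Psi=\Psi_*+\Phi$ with $\|\Phi\|_{H^2}\le C\nu^M$. It is the only solution with $\|\Phi\|_{H^2}\le c\nu\epsilon^3$.*

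*Proof.* Equation (5.1) reads $\mathcal B(\Phi,\cdot)=-\mathcal R-\mathcal Q(\Phi)$, where $\mathcal R$ is the residual of $\Psi_*$ and $\mathcal Q(0)=0$. Propositions 2 and 3 give $\|\mathcal R\|_{\mathcal W'}\le C\mu^{N-N_0}$. The embedding $H^1\subset L^4$, its trace version, and the bound $\nu|g''|\le C$ give
$$\|\mathcal Q(\Phi)-\mathcal Q(\Phi')\|_{\mathcal W'}\le C(\|\Phi\|_{H^2}+\|\Phi'\|_{H^2})\|\Phi-\Phi'\|_{H^2}.$$
Recall that $\epsilon\ge\nu^m$. For $N$ large, Proposition 4 turns the equation into a contraction on the ball of radius $c\nu\epsilon^3$. Its fixed point has norm at most $C\nu^{-1}\epsilon^{-3}\mu^{N-N_0}\le C\nu^M$. □

**6. Macroscopic error estimates.**

THEOREM 6.1. *There is an absolute constant $S_*>0$ with the following property. Under Hypotheses 2.1 and 2.2, there is $H>0$ such that, for all $m\ge1$ and $M\ge2m$, one can choose $N$, $C$ and $\nu_0>0$ for which the statements below hold whenever*
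$$\nu\le\nu_0,\qquad \nu^m\le\epsilon,\qquad \epsilon^2\nu^{-3/2}\max_{[0,L]}\tau\le S_*.$$
*All estimates hold for every $y\in[0,H]$.*

*(i) (The Prandtl expansion.) The Navier–Stokes equations have a solution $u^\epsilon$ in $\Omega^\epsilon$ that satisfies the no-slip condition on the rough wall and has the boundary values of $\nabla^\perp\Psi_a$. Moreover,*
$$\|u^\epsilon-\nabla^\perp\Psi_a\|_{H^1(\Omega^\epsilon)}\le C\nu^M,$$
$$\big|u^\epsilon-\nabla^\perp E_0-\big(u_p(x,y/\sqrt\nu)-U_e(x)\big)e_1\big|_y\le C(\eta+\sqrt\nu).$$

*(ii) (The nonlinear wall-law.) They have a solution $u^{\rm wl}$ in $\Omega^0$ that satisfies (1.1) on $\Gamma^0$ and equals $\nabla^\perp\mathcal M^{\rm wl}$ on the other sides. Moreover,*
$$|u^\epsilon-u^{\rm wl}|_y\le C\big(\eta^2+\eta\,e^{-y/(16\epsilon)}\big).$$

*(iii) (Averaged laws of any order.) They have a solution $\mathcal U$ in $\Omega^0$ with the non-oscillating boundary values $\nabla^\perp\mathcal M$. Moreover,*
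$$|u^\epsilon-\mathcal U|_y\le C\big(\nu^M+\eta\,e^{-y/(16\epsilon)}\big).$$

*Proof.* The three solutions are given by Proposition 5. By the trace inequality, their corrections satisfy $|\nabla\Phi|_y\le C\nu^M$. Part (iii) then follows from (3.10). Part (ii) follows from (3.10), Proposition 3 and $\nu^M\le\eta^2$.

For (i), note that $F_1$ solves a homogeneous linear problem with datum $\kappa B_0$, so $P_1=O(\kappa)$. Hence
$$\nabla^\perp\mathcal M=\nabla^\perp E_0+(u_p-U_e)e_1+O(\kappa\mu+\mu^2),$$
and (3.10) gives the claim. □

REMARK 6.1. *The exponential term contributes $O(\epsilon^{3/2}\nu^{-1/2})$ in $L^2(\Omega^0)$. It corresponds to the $\epsilon^{3/2}$ barrier found for averaged laws in [4]. Part (iii) shows that this barrier is confined to the sublayer.*

We finally show that linear laws fail at the critical size. Let $\Lambda=|\log\nu|^2$. At heights $y\ge\Lambda\epsilon$, the error of the nonlinear law is $O(\eta^2)$.

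THEOREM 6.2. *Assume that the wall is not flat and that $\tau$ is not constant on $[0,L]$. Let $\epsilon=\kappa\nu^{3/4}$, with $\kappa>0$ fixed and $\kappa^2\max\tau\le S_*$. Let $v^\nu$ be any functions on $\Omega^0$ such that*
$$|\partial_y^2v^\nu|\le C/\nu,\qquad v^\nu=b_\nu\,\partial_yv^\nu\ \text{ on }\Gamma^0,$$
*for some constants $b_\nu$. Then*
$$\liminf_{\nu\to0}\ \eta^{-1}\max_{y\in\{\Lambda\epsilon,\,2\Lambda\epsilon\}}|u_1^\epsilon-v^\nu|_y>0 .$$

The bound on $\partial_y^2v^\nu$ is the natural one in a Prandtl layer. The choice $b_\nu=0$ is the no-slip condition, and $b_\nu=\epsilon\beta(0)$ is the classical Navier law.

*Proof.* Put $\tau^\nu=\delta\,\partial_yv^\nu(x,0)$. We apply Taylor's formula to $v^\nu$ and to $\mathcal M_y$, and use (3.7), (3.9) and (3.10). At both heights, in $L^2(0,L)$,
$$\eta^{-1}(u_1^\epsilon-v^\nu)=(\tau-\tau^\nu)\frac y\epsilon+\tau\beta(\kappa^2\tau)-\tau^\nu\frac{b_\nu}\epsilon+O(\Lambda^2\mu).$$
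Suppose that the left-hand side tends to zero at both heights along a sequence. Subtracting the two relations gives $\Lambda(\tau-\tau^\nu)\to0$. Then $\tau^\nu b_\nu/\epsilon\to\tau\beta(\kappa^2\tau)$, which forces $\beta(\kappa^2\tau(x))$ to be constant.

So $\beta$ is constant on an interval. By analyticity and continuity at $0$, it equals $\beta(0)$ on $[0,S_0]$. This contradicts Theorem 3.1(iii). □

## Appendix A. The cell problems.

**A.1. Linearization at the shear flow.** Let $L_S=\Delta^2-Sz_2\partial_1\Delta$. Note that $2J(z_2^2/2,\theta)=z_2\partial_1\Delta\theta$.

LEMMA A.1. *Let $0\le S\le1/2$, $a\in[\frac1{16},\frac18]$ and $f\in H_a^{-2}(\mathcal O)$. The equation $L_S\theta=f$ in $\mathcal O$ has a unique solution $\theta=\mathcal K_Sf$ in $X_a$. The norm of $\mathcal K_S$ is bounded by an absolute constant.*

*Proof.* For $\theta\in C_c^\infty(\mathcal O)$,
$$\langle L_S\theta,\theta\rangle=\|\nabla^2\theta\|^2-S\int\partial_1\theta\,\partial_2\theta\ge\tfrac12\|\nabla^2\theta\|^2.$$
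Here we used that $\partial_1\theta$ has zero mean in $z_1$, together with Wirtinger's inequality. After a cut-off at infinity, the same computation proves uniqueness in $X_a$.

Since $\theta$ vanishes for $z_2\le-1$, we also have $|\langle f,\theta\rangle|\le C\|f\|\,\|\nabla^2\theta\|$. We solve the equation in $H_0^2(\mathcal O\cap\{z_2<n\})$ by the Lax–Milgram theorem and let $n\to\infty$. This gives a solution with $\|\nabla^2\theta\|\le C\|f\|$. It remains to prove that it decays.

On the whole cylinder, $\omega=\Delta(\zeta\theta)\in L^2$ satisfies
$$(\Delta-Sz_2\partial_1)\omega=f':=\zeta f+[L_S,\zeta]\theta,\qquad \|f'\|_{H_a^{-2}}\le C\|f\|.$$
We denote the mean in $z_1$ by a bar and the remainder by a tilde.

The mean satisfies $(\zeta\bar\theta)''''=\bar f'$. Since $(\partial-a)^4:H^2\to H^{-2}$ is invertible, $\zeta\bar\theta$ is the sum of an $H_a^2$ function and a cubic polynomial. The polynomial is affine because $\bar\omega\in L^2$. Its coefficients are controlled by the local bound on $\theta$.

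For the remainder we use the following estimate. If $\phi\in L^2$ has zero mean in $z_1$, and $(\Delta-Sz_2\partial_1)\phi=\Delta h$ with $h\in L^2$, then
$$\|\phi\|\le2\|h\|. \tag{A.1}$$
Indeed, in Fourier variables $(n,\xi)$ with $n\ne0$, the equation reads
$$\hat\phi-\frac{Sn}{n^2+\xi^2}\,\partial_\xi\hat\phi=\hat h.$$
We multiply by the conjugate of $\hat\phi$, take real parts and integrate by parts in $\xi$. The boundary terms vanish along a sequence, and $|\partial_\xi(n/(n^2+\xi^2))|\le1$. This proves (A.1).

Apply it to $\phi=\rho\tilde\omega$, where $\rho=e^{az_2}/(1+te^{az_2})$ and $t>0$. Then
$$(\Delta-Sz_2\partial_1)\phi=\rho\tilde f'+2\partial_2\Big(\frac{\rho'}\rho\phi\Big)-\frac{\rho''}\rho\phi,\qquad |\rho'|,|\rho''|\le a\rho.$$
On functions of zero mean, $\|\Delta^{-1}\|\le1$ and $\|\Delta^{-1}\partial_2\|\le1/2$. Hence $\|\phi\|\le C\|f\|+4a\|\phi\|$, and $4a\le1/2$. Letting $t\to0$ bounds $\tilde\omega$ in $H_a^0$. Since $a<1$, it follows that $\zeta\tilde\theta=\Delta^{-1}\tilde\omega$ is bounded in $H_a^2$. □

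For $0<S\le1/4$ and complex $S'$, one has
$$L_{S'}\mathcal K_S=\mathrm{Id}-\frac{S'-S}S\,(\Delta^2\mathcal K_S-\mathrm{Id}).$$
By a Neumann series, $\mathcal K_S$ extends holomorphically to the disc $|S'-S|\le cS$, with absolute $c$ and an absolute bound.

**A.2. Proof of Theorem 3.1.** *Parts (i) and (ii).* Write $\Theta=\zeta z_2^2/2+\theta$. Problem (3.1) becomes
$$\theta=\mathcal K_S\Big[-\Delta^2(\zeta z_2^2/2)+S\,J(\theta-\chi z_2^2,\theta)\Big].$$
The map $J$ is bounded from $X_a\times X_a$ to $H_a^{-2}(\mathcal O)$. Indeed, it vanishes on pairs of functions of $z_2$ alone, and $H^1\subset L^4$. So, for small $S$, the right-hand side is a contraction on a fixed ball of $X_{1/8}$. Next,
$$\mathcal L_S=L_S-2SJ(\Theta^S-z_2^2/2,\cdot),$$
and the last term is $O(S)$ as a map from $X_a$ to $H_a^{-2}(\mathcal O)$. So $\mathcal L_S$ is invertible. Both constructions are holomorphic and bounded on the discs above, and Cauchy's estimates give (ii).

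*Part (iii).* On the same discs,
$$\Delta^2(\Theta^{S'}-\Theta^0)=S'J(\Theta^{S'},\Theta^{S'})=O(S)\qquad\text{in }H^{-2}_{1/16}(\mathcal O).$$
Lemma A.1 and Cauchy's estimates give the bounds on $\beta(S)-\beta(0)$.

Let $\theta=\Theta^0-(z_2)_+^2/2$. For $\varphi$ in the closure of $C_c^\infty(\mathcal O)$ under the norm $\|\nabla^2\cdot\|$, we have
$$\int\nabla^2\theta:\nabla^2\varphi=\int_{z_2=0}\partial_2\varphi.$$
The mean of $\theta$ is affine for $z_2>0$, with slope $\beta(0)$. Therefore
$$2\pi\beta(0)=\|\nabla^2\theta\|^2=\sup_\varphi\frac{\big(\int_{z_2=0}\partial_2\varphi\big)^2}{\|\nabla^2\varphi\|^2}.$$
The Cauchy–Schwarz inequality on $-1<z_2<0$ gives $\beta(0)\le1$. The choice $\varphi=\varphi(z_2)$ with $\varphi''=\mathbf 1_{(-1/2,0)}$ gives $\beta(0)\ge1/2$.

Now let $\phi=\Theta^S-\Theta^0$, $f=\Delta^2\phi=SJ(\Theta^S,\Theta^S)$ and $\chi_n=\chi(z_2/n)$. As $n\to\infty$, we have $\langle f,\chi_n\phi\rangle\to\|\nabla^2\phi\|^2$. Also
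$$\langle f,\chi_n\Theta^S\rangle=S\int\chi_n'\,\Theta^S\,\partial_1\Theta^S\,\Delta\Theta^S\to0,$$
because $\partial_1\Theta^S$ decays exponentially. Since $\Theta^0$ is biharmonic,
$$\langle f,\chi_n\Theta^0\rangle=\int\nabla^2\phi:\nabla^2(\chi_n\Theta^0)-\nabla^2\Theta^0:\nabla^2(\chi_n\phi).$$
The integrand is supported in $n/2\le z_2\le n$. There we may replace $\phi$ and $\Theta^0$ by their polynomial parts, and the limit is $2\pi(\beta(S)-\beta(0))$. Combining the three limits gives (3.2).

Suppose finally that $\phi=0$ for some $S>0$. Then $\omega=\Delta\Theta^0$ is harmonic in $\mathcal O$ and satisfies $\nabla^\perp\Theta^0\cdot\nabla\omega=0$. For $z_2>0$,
$$\omega=1+\sum_{n\ne0}\omega_ne^{inz_1-|n|z_2}.$$
If $n\ge1$ were the first index with $\omega_n\ne0$, the $n$-th Fourier coefficient of $\nabla^\perp\Theta^0\cdot\nabla\omega$ would be $in\omega_nz_2e^{-nz_2}+O(e^{-nz_2})$, which is not zero. So $\omega=1$ for $z_2>0$, and hence in the connected set $\mathcal O$.

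Then $\partial_1\Theta^0$ is harmonic and lies in $H_0^1(\mathcal O)$, so it vanishes. It follows that $\Theta^0=(z_2-z_*)_+^2/2$, with $z_*=\inf_{\mathcal O}z_2$. Since $\Theta^0$ vanishes outside $\mathcal O$, we get $\mathcal O=\{z_2>z_*\}$, and the wall is flat. □

## Appendix B. The linearized Prandtl equation.

*Proof of Proposition 1.* By subtracting $(a_0+a_1Y)\chi(Y)$, we may assume $a_0=a_1=0$. We multiply $f$ by a cut-off in $x$ that equals $1$ near $[0,L]$ and vanishes near the left end of the interval.

We seek $Q=u_p\int_0^Yq$. Using (2.2) and its $Y$-derivative,
$$\mathcal PQ=u_p^2q_x+u_pv_pq_Y-u_pq_{YY}-3(\partial_Yu_p)q_Y+(2U_eU_e'-\partial_Y^2u_p)q.$$
Write $u_p=\sigma\varrho$ with $\sigma=\tanh Y$. The function $\varrho$ is bounded above and below and has bounded derivatives. After division by $\varrho$, the equation reads
$$\sigma^2\varrho\,q_x-\sigma q_{YY}-3\sigma'q_Y+\sigma b\,q_Y+cq=f/\varrho. \tag{B.1}$$
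Here $c$ and $b_Y$ are bounded with all their derivatives, and $\partial_x^ib=O(1+Y)$.

On $s<Y<1/s$, (B.1) is uniformly parabolic. It has a smooth solution with zero initial and Dirichlet data, which we extend by zero. Multiplying by $\rho q$, with $\rho=(1+Y)^{2k}$, and integrating by parts gives
$$\frac12\frac d{dx}\int\sigma^2\varrho\rho\,q^2+\int\sigma\rho\,q_Y^2\le C\int\rho\,(q^2+f^2).$$
By (5.6), $\int\rho q^2\le h\int\sigma\rho q_Y^2+C_h\int\sigma^2\rho q^2$ for every $h>0$. Gronwall's lemma then bounds $q$ and $\sqrt\sigma\,q_Y$ in $L^2(\rho\,dx\,dY)$, uniformly in $s$.

The function $\partial_x^iq$ solves the same equation with additional terms. One of them is a bounded multiple of $\partial_x^iq$. The others are controlled by the estimates for fewer $x$-derivatives, with $k+1$ in place of $k$. By induction, the same bounds hold for all $i$ and $k$. Letting $s\to0$ gives a solution of (B.1) with these bounds.

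It remains to prove regularity in $Y$. Write (B.1) as
$$(\sigma^3q_Y)_Y=\sigma^2R,\qquad R=\sigma^2\varrho q_x+\sigma bq_Y+cq-f/\varrho.$$
Since $\sqrt\sigma\,q_Y\in L^2$, there is no constant of integration, and $q_Y=\sigma^{-3}\int_0^Y\sigma^2R$. This averaging operator preserves $H^l$ near $Y=0$, as the substitution $Y'=tY$ shows.

Suppose that $R$ and its $x$-derivatives are $H^l$ in $Y$. Then so are $q_Y$ and $(\sigma q_Y)_Y=R-2\sigma'q_Y$. Hence $R$ is $H^{l+1}$, and by induction $q$ is smooth up to $Y=0$. For $Y\ge1$, the equation and the weighted bounds show that $q$ is rapidly decaying. So $Q$ has the required form, with $Q_\infty=U_e\int_0^\infty q$.

The energy estimate also holds for smooth rapidly decaying solutions on the half-line, with the additional term $q(x,0)^2$ on the left. Such solutions with zero initial data are therefore unique. Linearity follows, and continuity follows from the bounds above. □

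## References

[1] Y. Achdou, O. Pironneau, F. Valentin, *Effective boundary conditions for laminar flows over periodic rough boundaries*, J. Comput. Phys. 147 (1998).

[2] A. Basson, D. Gérard-Varet, *Wall laws for fluid flows at a boundary with random roughness*, Comm. Pure Appl. Math. 61 (2008).

[3] A. Bottaro, S. B. Naqvi, *Effective boundary conditions at a rough wall: a high-order homogenization approach*, Meccanica 55 (2020).

[4] D. Bresch, V. Milisic, *High order multi-scale wall-laws, Part I: the periodic case*, arXiv:math/0611083.

[5] C. Gao, L. Zhang, *On the steady Prandtl boundary layer expansions*, arXiv:2001.10700; *Remarks on the steady Prandtl boundary layer expansions*, arXiv:2107.08372.

[6] D. Gérard-Varet, *Highly rotating fluids in rough domains*, J. Math. Pures Appl. 82 (2003).

[7] D. Gérard-Varet, *The Navier wall law at a boundary with random roughness*, Comm. Math. Phys. 286 (2009).

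[8] D. Gérard-Varet, C. Lacave, T. T. Nguyen, F. Rousset, *The vanishing viscosity limit for 2D Navier–Stokes in a rough domain*, J. Math. Pures Appl. 119 (2018).

[9] D. Gérard-Varet, Y. Maekawa, *Sobolev stability of Prandtl expansions for the steady Navier–Stokes equations*, Arch. Ration. Mech. Anal. 233 (2019).

[10] D. Gérard-Varet, N. Masmoudi, *Relevance of the slip condition for fluid flows near an irregular boundary*, Comm. Math. Phys. 295 (2010).

[11] Y. Guo, S. Iyer, *Validity of steady Prandtl layer expansions*, Comm. Pure Appl. Math. 76 (2023).

[12] M. Higaki, Y. Lu, J. Zhuge, *Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability*, arXiv:2411.11653.

[13] M. Higaki, J. Zhuge, *Higher-order boundary layers and regularity for Stokes systems over rough boundaries*, arXiv:2203.16752.

[14] S. Iyer, N. Masmoudi, *Global-in-x stability of steady Prandtl expansions for 2D Navier–Stokes flows*, arXiv:2008.12347.

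[15] W. Jäger, A. Mikelić, *On the roughness-induced effective boundary conditions for an incompressible viscous flow*, J. Differential Equations 170 (2001).

[16] B. Mohammadi, O. Pironneau, F. Valentin, *Rough boundaries and wall laws*, Internat. J. Numer. Methods Fluids 27 (1998).

[17] A. Niavarani, N. V. Priezjev, *The effective slip length and vortex formation in laminar flow over a rough surface*, arXiv:0810.1552.

[18] H. Schlichting, *Boundary-Layer Theory*, McGraw-Hill, 1979.

[19] F. T. Smith, P. W. M. Brighton, P. S. Jackson, J. C. R. Hunt, *On boundary-layer flow past two-dimensional obstacles*, J. Fluid Mech. 113 (1981).

[20] E. O. Tuck, A. Kouzoubov, *A laminar roughness boundary condition*, J. Fluid Mech. 300 (1995).
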